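# THE WAVE-EQUATION ANGLE TRANSFORM BY PLANE WAVES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Angle gathers are formed from seismic reflection data by continuing the data downward and stacking them along planes in offset and time. Stolk and de Hoop showed that this transform is an invertible Fourier integral operator, and that its composition with Born modeling is a family of pseudodifferential operators, so that caustics cause no artifacts. We give a simpler proof. Egorov's theorem reduces the problem to a thin layer, in which the transform is computed by propagating a plane wave. The resulting formula gives the canonical relation and, after a substitution in one variable, the pseudodifferential property together with the principal symbol. Invertibility follows from two elementary inequalities. The proof allows twice the original range of ray parameters and gives an explicit offset aperture, independent of the data cutoff.

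## 1. INTRODUCTION

A seismic survey records echoes from the subsurface for many positions of source and receiver. In the Born approximation the echoes depend linearly on a rough perturbation of a smooth wave speed. They depend on more variables than the perturbation does, so one can form a whole family of images, and the agreement of these images is a test of the smooth wave speed. The test requires that each image have singularities only where the perturbation has them. Methods that migrate subsets of the data separately can fail in this respect when rays form caustics [12].

The wave-equation angle transform [1, 5] first lowers sources and receivers into the earth by means of the double-square-root (DSR) equation [2]. It then integrates over the planes $t=p\cdot h$, where $h$ is the offset and $p$ labels the images. Stolk and de Hoop proved that no artifacts arise if the rays are nowhere horizontal. Their result, Theorem 7.1 and Proposition 7.2 of [8], is the subject of this paper. Their work was later published in [9, 10], and its ray geometry was developed further with Symes [11]. Our comparisons refer to the text of [8]; we know of no essentially different proof of the statements about operators.

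The proof in [8] composes the canonical relations of modeling, downward continuation and stacking, and checks transversality. A separate calculation gives the symbol. It represents the propagator through caustics by generating functions in mixed coordinates, with an amplitude determined in the analysis of a normal operator.

Here these steps are replaced by one formula, Lemma 4.1. Since the data are continued downward along the rays on which they came up, Egorov's theorem cancels the whole overburden, caustics included. What remains is propagation across a thin layer. In the Fourier domain the stack is a restriction to a linear subspace, so it introduces no new phase variables. The only composition of Fourier integral operators that we need has a canonical graph as one factor.

Several ingredients are borrowed. The exclusion of distant artifacts by the finite speed of propagation is the argument of [8]. Angle gathers and their amplitude weights are treated in the frequency-wavenumber domain by Sava, Biondi and Fomel [6]. Our substitution of vertical wavenumber for frequency is Stolt's [13], carried over to variable coefficients by the Kuranishi trick.

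Section 2 fixes the setting and lists the standard facts that we use. Section 3 contains the ray estimates, and section 4 the plane wave formula. The main result is Theorem 5.1, with its true-amplitude form in Proposition 5.2. The amplitude weight printed in [8] needs a correction for $p\ne0$, which is explained in Remark 5.3.

## 2. BORN DATA AND DOWNWARD CONTINUATION

Points of $\mathbb R^n$, $n\geq2$, are written $(x,z)$, where $z$ is depth, and $D=-\mathrm i\partial$. The background speed $c_0$ is smooth, with $0<c_0\le C_0$. The perturbation $\delta c$ is supported in a bounded open set $X$ with closure in $z>0$. Data are recorded for source position, receiver position and time $(s,r,t)$ in a bounded open set $Y\subset\mathbb R^{2n-2}\times\mathbb R_+$. The sign $\equiv$ denotes equality modulo kernels that are smooth in all variables, including depths and other parameters. As usual, operators defined modulo smoothing are taken properly supported.

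Let $g(s,t;x',z')$ be the causal Green's function of $c_0^{-2}\partial_t^2-\Delta$ with source at $(x',z')$, observed at $(s,0)$. By reciprocity, the Born modeling operator $F:\delta c\mapsto d$ has kernel

$$(1)\qquad 2c_0(x',z')^{-3}\,\partial_t^2(g*g),\qquad g*g=\int g(s,t-t_1;x',z')\,g(r,t_1;x',z')\,\mathrm dt_1 .$$

We recall the one-way decomposition of the wave equation [14, 7]. Upgoing waves obey $D_zu=B(z)u$ and are normalized by an operator $Q(z)$. Both $B$ and $Q$ are pseudodifferential in $(s,t)$ and commute with time translations. Near horizontal propagation they are regularized, so that horizontal and evanescent waves are absorbed. We call *regular* the propagating covectors outside the support of the regularization, and the ray segments that consist of such covectors. This is an open condition. On the regular set $B$ is microlocally selfadjoint with principal symbol

$$b(s,z,\sigma,\tau)=\tau\sqrt{c_0(s,z)^{-2}-\tau^{-2}|\sigma|^2},$$

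and $Q$ has principal symbol $|b|^{-1/2}$.

Let $G_-(z,z')$, $z\le z'$, be the one-way solution operator. Let $g_-$ be the kernel, for source time zero, of

$$\tfrac1{2\mathrm i}\operatorname{sgn}(D_t)\,Q(0)^*G_-(0,z')Q(z').$$

The decomposition states that the singularities of $g_-$ lie on upgoing rays, and that $g_-=g$ microlocally on regular upgoing rays.

The DSR propagator $H(z,z')$ is obtained by letting $G_-(z,z')$ act in $(s,t)$ and in $(r,t)$. It solves $D_zu=(B_s+B_r)u$, where the subscripts indicate the variables acted on. We put $\mathbf Q=Q_sQ_r$ and denote its principal symbol by $q$. These operators will always be microlocalized to $\tau\neq0$, where $B_s+B_r$ and $\mathbf Q$ are pseudodifferential in $(s,r,t)$ [3, Theorem 18.1.35].

We use midpoint and offset coordinates $y=(x,h,t)$, with covector $\eta=(\xi,k,\tau)$:

$$s=x-\tfrac12h,\quad r=x+\tfrac12h,\qquad \sigma=\tfrac12\xi-k,\quad \rho=\tfrac12\xi+k .$$

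The DSR symbol is

$$\Gamma(z,y,\eta)=b(s,z,\sigma,\tau)+b(r,z,\rho,\tau).$$

It is defined where both radicands are positive. It does not depend on $t$, and it has the sign of $\tau$. A *bicharacteristic* is a solution of

$$(2)\qquad \mathrm dy/\mathrm dz=-\partial_\eta\Gamma,\qquad \mathrm d\eta/\mathrm dz=\partial_y\Gamma .$$

It consists of two rays, and is called regular if both rays are.

Let $\psi$ be a pseudodifferential cutoff of order zero, compactly supported in $Y$. Its principal symbol is also written $\psi$. We make the standing assumptions of [8, sections 5 and 6], in their microlocal form.

**Assumption 1.** *(a) If two rays from a point of $X$ arrive at the surface with $(s,r,t,\sigma,\rho,\tau)\in\mathrm{WF}(\psi)$, where $t$ is their total travel time, then both are upgoing and regular.*

*(b) Each bicharacteristic that starts in $\mathrm{WF}(\psi)$ at $z=0$ reaches $t=0$, and is regular up to and including that point.*

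Under this assumption

$$(3)\qquad \psi F\delta c\equiv\psi\,\mathbf Q(0)^*\int H(0,z')N(z')\big[\delta c(x,z')\delta(h)\delta(t)\big]\,\mathrm dz',\qquad N(z')=\tfrac12\mathbf Q(z')D_t^2\,c_0(x,z')^{-3}.$$

This is the modeling formula of [8, 9], and we include its derivation. The right side is what results from replacing $g$ by $g_-$ in (1). The error comes from $(g-g_-)*g+g_-*(g-g_-)$. Each factor has $\tau\ne0$ on its wavefront set, and the integration over $t_1$ retains only pairs of covectors with equal frequencies [3, section 8.2]. Every singularity of the error therefore comes from two rays with a common origin, at least one of which is not regular and upgoing. By Assumption 1(a) it is removed by $\psi$.

Each microlocal construction below involves a family of regular bicharacteristic segments that is compact up to scaling of $\eta$. Choose a selfadjoint family of first order pseudodifferential operators that agrees microlocally with $B_s+B_r$ near these segments. Let $U(z,z')$ be its unitary propagator, so that $U(z,z')U(z',z'')=U(z,z'')$ for depths in any order. We use three standard facts on first order evolution equations, all with smooth dependence on the depths and on parameters. See [15, chapter VIII], and [16, chapter XI] for equations with absorption.

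**(H1)** *Propagation of singularities.* The operators $H(0,z)$ and $H(0,z)^*$ either move singularities with $\tau\neq0$ along (2) or absorb them. Along the chosen segments they agree microlocally with $U(0,z)$ and $U(z,0)$.

**(H2)** *Egorov's theorem.* $U(z,z')$ is an elliptic Fourier integral operator of order zero, associated with the graph of the flow from $z'$ to $z$. If $P$ is pseudodifferential, so is $U(z,z')PU(z',z)$. Its principal symbol and wavefront set are those of $P$, transported by the flow.

**(H3)** *Geometrical optics over a short interval* [4]. Let $a_0(y,\eta)$ be a symbol, compactly supported in $y$ and microlocally supported near the chosen segments at depth $z$. For small $|z-z'|$,

$$U(z',z)\big[a_0\,\mathrm e^{\mathrm iy\cdot\eta}\big](y')=a(z,z',y',\eta)\,\mathrm e^{\mathrm i\varphi(z,z',y',\eta)},$$

up to an error that decays rapidly in $\eta$ with all derivatives. Here $a$ is a symbol of the same order, supported near the microlocal support of $a_0$, and $a=a_0$ modulo $S^{-\infty}$ at $z'=z$. The phase is real, homogeneous of degree one in $\eta$, and solves

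$$(4)\qquad \partial_{z'}\varphi=\Gamma(z',y',\partial_{y'}\varphi),\qquad \varphi|_{z'=z}=y'\cdot\eta .$$

It generates the flow: the bicharacteristic through $(y',\partial_{y'}\varphi)$ at depth $z'$ passes through $(\partial_\eta\varphi,\eta)$ at depth $z$, and $\partial_z\varphi=-\Gamma(z,\partial_\eta\varphi,\eta)$.

## 3. ESTIMATES FOR THE DOUBLE-SQUARE-ROOT SYMBOL

From now on $p\in\mathbb R^{n-1}$ satisfies

$$(5)\qquad |p|<p_{\max}<C_0^{-1}.$$

For invertibility only, we will also assume that $|\partial_xc_0^{-2}|\le C_1$ and restrict the offsets to $|h|<R$, where

$$(6)\qquad C_0\,p_{\max}+\tfrac14C_0^2C_1R<1 .$$

Under the hypothesis $p_{\max}<\frac12C_0^{-1}$ of [8], one can take $R=2/(C_0^2C_1)$.

**Lemma 3.1.** *The increments between any two points of a bicharacteristic satisfy*

$$(7)\qquad |\Delta z|\le\tfrac12C_0|\Delta t|,\qquad |\Delta h|\le C_0|\Delta t|,\qquad |\Delta(k/\tau)|\le\tfrac14C_0^2C_1|\Delta t| .$$

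*Proof.* Differentiating $b^2=\tau^2c_0^{-2}-|\sigma|^2$ and using $|\sigma|<|\tau|/c_0$, we find

$$\partial_\tau b=\frac{\tau}{c_0^2\,b}\ge C_0^{-1},\qquad |\partial_\sigma b|\le C_0\,\partial_\tau b,\qquad |\partial_sb|\le\tfrac12C_0^2C_1|\tau|\,\partial_\tau b .$$

Adding the source and receiver terms gives

$$(8)\qquad \partial_\tau\Gamma\ge2C_0^{-1},\qquad |\partial_k\Gamma|\le C_0\,\partial_\tau\Gamma,\qquad |\partial_h\Gamma|\le\tfrac14C_0^2C_1|\tau|\,\partial_\tau\Gamma .$$

Now integrate (2), along which $\tau$ is constant and $\mathrm dt/\mathrm dz=-\partial_\tau\Gamma<0$. □

We define

$$(9)\qquad J=\partial_\tau\Gamma+\tau^{-1}k\cdot\partial_k\Gamma .$$

At $k=-\tau p$ this is the derivative of $\Gamma(z,y,\xi,-\tau p,\tau)$ with respect to $\tau$ at fixed $p$. There (8) gives $J\ge(1-C_0|p|)\,\partial_\tau\Gamma>0$.

**Lemma 3.2.** *Assume (6) and fix $(x,z,p,\xi,\theta)$, with $\theta\in\mathbb R^{n-1}$. Let $\zeta(\tau)$ be the value of $\Gamma$ at $h=\theta/\tau$, $k=-\tau p$, for those $\tau$ for which it is defined and $|h|<R$. Then $\zeta$ is injective and $\zeta'>0$. For $\theta=0$, condition (5) suffices.*

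*Proof.* Since $\zeta$ has the sign of $\tau$ and is odd in $(\xi,\theta,\tau)$, it is enough to consider $\tau>0$. The two terms of $\zeta$ are $\sqrt{f^2-|v|^2}$, where

$$f(\tau)=\frac{\tau}{c_0(x\mp\theta/(2\tau),z)},\qquad v(\tau)=\tfrac12\xi\pm\tau p .$$

By (6),

$$f'=c_0^{-1}\pm\tfrac14c_0\,h\cdot\partial_xc_0^{-2}\ \ge\ C_0^{-1}-\tfrac14C_0C_1R\ >\ |p|=|v'| .$$

If $\theta=0$, then $f'=c_0^{-1}>|v'|$ by (5). Hence the conditions $|h|<R$ and $f>|v|$ persist when $\tau$ increases, so the admissible $\tau>0$ form an interval. On this interval $ff'-v\cdot v'>0$, so both terms have positive derivative. □

## 4. THE SLANT STACK IN A THIN LAYER

The slant stack of a function $u(y)$ is

$$(10)\qquad (\mathcal Su)(x,p)=\int u(x,h,p\cdot h)\,\mathrm dh=(2\pi)^{-n}\int \mathrm e^{\mathrm ix\cdot\xi}\,\hat u(\xi,-\tau p,\tau)\,\mathrm d\xi\,\mathrm d\tau .$$

The second expression is the Fourier slice formula. For $u\in C_0^\infty$ it follows from Fourier inversion in $(x,t)$.

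**Lemma 4.1.** *Let $P=P(z,z')$ be a smooth family of pseudodifferential operators in $y$, with kernels supported in a fixed compact set, and microlocally supported as in (H3). For small $|z-z'|$ the kernel of $\mathcal SPU(z,z')$ is, modulo a smooth function of $(x,z,p,y',z')$,*

$$(11)\qquad (2\pi)^{-n}\int \Big[\mathrm e^{\mathrm i(x\cdot\xi-\varphi(z,z',y',\eta))}\,a(z,z',y',\eta)\Big]_{\eta=(\xi,-\tau p,\tau)}\mathrm d\xi\,\mathrm d\tau .$$

*The symbol $a$ has the order of $P$, and at $z'=z$ its principal part is the principal symbol of $P(z,z)$.*

*Proof.* We have $P^*\mathrm e^{\mathrm iy\cdot\eta}=\overline{a_0}\,\mathrm e^{\mathrm iy\cdot\eta}$, where $\overline{a_0}$ is the full symbol of $P^*$. So the principal part of $a_0$ is the principal symbol of $P$. For a test function $v$, unitarity and (H3) give

$$\big(PU(z,z')v\big)^\wedge(\eta)=\big(v,\;U(z',z)P^*\mathrm e^{\mathrm iy\cdot\eta}\big)_{L^2}=\int \mathrm e^{-\mathrm i\varphi}\,a\,v(y')\,\mathrm dy',$$

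up to a kernel that decays rapidly in $\eta$. Insert this in (10). On the slice, $|\eta|$ is comparable to $|(\xi,\tau)|$. Hence $a$ restricts to a symbol in $(\xi,\tau)$ depending smoothly on $p$, and the error contributes a smooth kernel. □

## 5. THE ANGLE TRANSFORM

Let $\chi(x,z,h)$ be smooth and compactly supported in $h$, locally uniformly in $(x,z)$. Let $R\le\infty$ be such that $|h|<R$ on its support. For $z>0$ we consider

$$(12)\qquad (Ad)(x,z,p)=\mathcal S\big[\chi\,L(z)H(0,z)^*M\psi d\big](x,p).$$

The angle transform $A_{\mathrm{WE}}$ of [8] is the case $L=M=1$. To treat the true-amplitude version at the same time, we allow pseudodifferential weights $L(z)$ and $M$, with principal symbols $\ell$ and $m$ and total order $\mu$. They need only be defined microlocally.

The $z$-covector of a singularity of the continued data is $\Gamma\neq0$. The restriction to $t=p\cdot h$ in (12) is therefore well defined, and for the same reason so are the restrictions of kernels below. Because of the factor $\chi$, smooth errors remain smooth under $\mathcal S$.

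Let $\Lambda$ be the set of points

$$(13)\qquad (x,z,p,\xi,\zeta,\theta;\lambda),\qquad \zeta=\Gamma(z,y,\eta),\quad\theta=\tau h,$$

for which the bicharacteristic starting from the covector $\lambda$ at the surface is regular on $[0,z]$ and arrives at

$$(14)\qquad (y,\eta)=(x,h,\,p\cdot h;\ \xi,-\tau p,\tau),\qquad |h|<R .$$

Here $\theta$ is the covector of $p$. The bicharacteristic is determined by its endpoint, so $\Lambda$ is a manifold with coordinates $(x,z,p,\xi,\theta,\tau)$. We regard $\chi$, $\ell$, $J$ and $q$ as functions on $\Lambda$ by evaluating them at (14). We evaluate $m$, $\psi$ and $q_0=q|_{z=0}$ at $\lambda$.

As in [8, equation (25)], the description of downward continuation as a Fourier integral operator with real phase refers to the regular bicharacteristics. Thus (i) below is a statement about $A\psi_1$ for $z$ near any depth $z_0$, where $\psi_1$ is any cutoff to bicharacteristics that are regular on $[0,z_0]$. Statement (ii) involves no such cutoff.

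**Theorem 5.1.** *Suppose that Assumption 1 and (5) hold.*

*(i) $A$ is a Fourier integral operator with canonical relation $\Lambda$. It is elliptic where $\chi\ell m\psi\neq0$.*

*(ii) $AF$ is a smooth $p$-family of pseudodifferential operators of order $\mu$ in $(x,z)$. There is at most one point of $\Lambda$ over $(x,z,p,\xi,\zeta,0)$. The principal symbol of $AF$ is the value at that point of*

$$(15)\qquad \frac{\tau^2\,q\,q_0}{2c_0(x,z)^3\,J}\;\chi\,\ell\,m\,\psi ,$$

*and is zero if there is no such point.*

*(iii) If (6) holds as well, then $\Lambda$ is the graph of a diffeomorphism from an open conic subset of $T^*\mathbb R^{2n-1}_{(s,r,t)}\setminus0$ onto an open conic subset of $T^*\mathbb R^{2n-1}_{(x,z,p)}\setminus0$ that meets $\theta=0$.*

*Proof.* (i) For $z$ near $z_0$, (H1) and the group law give

$$(16)\qquad A\psi_1\equiv\big[\mathcal SP(z)U(z,z_0)\big]\circ\big[U(z_0,0)M\psi\psi_1\big].$$

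Here $P(z)$ is $\chi L(z)$ times a cutoff equal to one near the bicharacteristics concerned. The first factor has the kernel (11), with $z'=z_0$. Denote its phase by $\Phi$. At $z=z_0$,

$$\Phi=(x-x')\cdot\xi+\tau(p\cdot h'-t'),\qquad\text{so}\qquad \frac{\partial^2\Phi}{\partial(\xi,\tau)\,\partial(x',t')}=-I .$$

Hence, for $z$ near $z_0$, the phase is nondegenerate and $\partial_{y'}\Phi\neq0$.

Write $y=(\tilde x,h,t)=\partial_\eta\varphi$. By (H3), the point $(y,\eta)$ at depth $z$ lies on the bicharacteristic through $(y',-\partial_{y'}\Phi)$ at depth $z_0$, and

$$\partial_\xi\Phi=x-\tilde x,\qquad\partial_\tau\Phi=p\cdot h-t,\qquad \partial_{(x,z,p)}\Phi=\big(\xi,\ \Gamma(z,y,\eta),\ \tau h\big)\neq0 .$$

So the first factor is a Fourier integral operator, its critical set is given by (14), and its output covector is that of (13). At $z=z_0$ its principal amplitude is $\chi\ell$ on the bicharacteristics concerned.

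By (H2), the second factor is associated with the graph of the flow from the surface to $z_0$. Composition with a canonical graph is always transversal, and principal symbols multiply [3, Theorem 25.2.3]. This proves (i).

(ii) Let $E(y,z;y',z')$ be the kernel of

$$E(z,z')=\chi L(z)\,H(0,z)^*\,M\psi\mathbf Q(0)^*\,H(0,z')\,N(z').$$

By (3), the kernel of $AF$ is, modulo a smooth function,

$$(17)\qquad \int E\big((x,h,p\cdot h),z;\ (x',0,0),z'\big)\,\mathrm dh .$$

By (H1), $E$ is smooth unless $(y,z)$ and $(y',z')$ lie on one bicharacteristic issuing from $\mathrm{WF}(\psi)$. If the two points in (17) do, then (7) gives

$$|\Delta t|=|p\cdot\Delta h|\le C_0|p|\,|\Delta t| .$$

By (5) this forces $\Delta t=0$, and hence $z=z'$. So (17) is smooth for $z\ne z'$, and we may assume that $|z-z'|<\epsilon$, with $\epsilon$ as small as we wish.

Consider the points $(z',y',\eta')$ at which the bicharacteristics from $\mathrm{WF}(\psi)$ reach $t=0$. They form a compact set, up to scaling. Let $\kappa(z')$ be a smooth family of pseudodifferential cutoffs, equal to one near this set and supported close to it. By (H1), replacing $E$ by $E\kappa$ changes (17) by a smooth function.

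By Assumption 1(b) we can arrange that all bicharacteristics through $\mathrm{WF}(\kappa(z'))$ are regular on $[0,z'+\epsilon]$. We may then replace $H$ by $U$, and the group law gives $E\kappa\equiv PU(z,z')$, where

$$P=\chi L(z)\,\big[U(z,0)\,M\psi\mathbf Q(0)^*\,U(0,z)\big]\,\big[U(z,z')\,N(z')\kappa(z')\,U(z',z)\big].$$

By Egorov's theorem, $P$ is a smooth family of pseudodifferential operators of order $\mu$. At $z'=z$ and $t=0$ its principal symbol is

$$(18)\qquad \chi\ell\cdot m\psi q_0\cdot\tfrac12q\,\tau^2c_0^{-3}$$

on bicharacteristics that are regular on $[0,z]$, and zero elsewhere.

Thus (17) is the kernel (11) evaluated at $y'=(x',0,0)$. By (4) and Taylor's formula,

$$\varphi=y'\cdot\eta-(z-z')\gamma,\qquad\gamma|_{z'=z}=\Gamma(z,y',\eta),$$

with $\gamma$ smooth and homogeneous of degree one in $\eta$. So (17) equals, modulo a smooth function,

$$(19)\qquad (2\pi)^{-n}\int \mathrm e^{\mathrm i[(x-x')\cdot\xi+(z-z')\gamma]}\,a\;\mathrm d\xi\,\mathrm d\tau,$$

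where $\gamma$ and $a$ are evaluated at $y'=(x',0,0)$ and $\eta=(\xi,-\tau p,\tau)$.

At $z'=z$ we have $\mathrm d\gamma/\mathrm d\tau=J>0$. After a finite conic partition of unity, and for $\epsilon$ small, we can therefore use $\zeta=\gamma$ in place of $\tau$ as integration variable. This substitution is homogeneous and smooth in all parameters, so it preserves symbols. Each piece of (19) becomes

$$(2\pi)^{-n}\int \mathrm e^{\mathrm i[(x-x')\cdot\xi+(z-z')\zeta]}\,\frac{a}{\mathrm d\gamma/\mathrm d\tau}\;\mathrm d\xi\,\mathrm d\zeta ,$$

which is a pseudodifferential kernel of order $\mu$, depending smoothly on $p$.

The principal symbol is the amplitude at $(x',z')=(x,z)$. It is thus (18) divided by $J$, summed over the solutions $\tau$ of

$$\zeta=\Gamma\big(z,(x,0,0),(\xi,-\tau p,\tau)\big).$$

By Lemma 3.2 with $\theta=0$ there is at most one solution. This proves (ii).

(iii) In the coordinates $(x,z,p,\xi,\theta,\tau)$, the projection of $\Lambda$ to $T^*\mathbb R^{2n-1}_{(x,z,p)}$ replaces $\tau$ by the function $\zeta(\tau)$ of Lemma 3.2. It is therefore an injective local diffeomorphism. The two symplectic forms have the same pullback to a canonical relation, so the projection to $\lambda$ is a local diffeomorphism too.

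To see that the latter projection is injective, suppose that one bicharacteristic satisfies (14) at depths $z_1$ and $z_2$. Then $t_j=p_j\cdot h_j$ and $p_j=-k_j/\tau$, and (7) gives

$$|\Delta t|\le|p_1|\,|\Delta h|+|h_2|\,|\Delta p|\le\big(C_0p_{\max}+\tfrac14C_0^2C_1R\big)|\Delta t| .$$

By (6), $\Delta t=0$. Hence $z_1=z_2$, and the two points of $\Lambda$ coincide.

Finally, $\theta=0$ means $h=0$ and $t=0$. These points of $\Lambda$ are the pairs of regular upgoing rays that leave a common point with $|\sigma-\rho|<2p_{\max}|\tau|$. Two copies of any regular ray that reaches the surface form such a pair. □

We now choose the weights so that the factors in (15) cancel. Under (6), let $\Psi_{\mathrm{WE}}(x,z,p,\xi,\zeta,\theta)$ be $\psi$ transported by the diffeomorphism of Theorem 5.1(iii), extended by zero.

**Proposition 5.2.** *Suppose that Assumption 1 and (6) hold and that $\chi(x,z,0)=1$. Let $W(z)$ be a smooth family of pseudodifferential operators of order zero, whose principal symbol $w$ does not vanish on $\Lambda$. Let $\widetilde A_{\mathrm{WE}}$ be the transform (12) with*

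$$L(z)=2c_0(x,z)^3\,W(z)\,\big(\mathbf Q(z)^*\big)^{-1},\qquad M=\mathbf Q(0)^{-1}D_t^{-2},$$

*the inverses being microlocal. Then $\widetilde A_{\mathrm{WE}}$ is a Fourier integral operator, microlocally invertible where $\chi\psi\ne0$. The composition $\widetilde A_{\mathrm{WE}}F$ is a smooth $p$-family of pseudodifferential operators of order zero, with principal symbol*

$$(20)\qquad \frac wJ\;\Psi_{\mathrm{WE}}(x,z,p,\xi,\zeta,0).$$

*In particular, for $w=J$ the principal symbol is $\Psi_{\mathrm{WE}}(x,z,p,\xi,\zeta,0)$.*

*Proof.* We have $\ell=2c_0^3w/q$ and $m=1/(q_0\tau^2)$, so (15) reduces to (20). By parts (i) and (iii) of the theorem, $\widetilde A_{\mathrm{WE}}$ is associated with a canonical graph and is elliptic where $\chi\psi\neq0$. It therefore has a microlocal inverse there [3, section 25.3]. The choice $w=J$ is allowed because $J>0$ on $\Lambda$. □

**Remark 5.3.** Proposition 7.2 of [8] asserts the symbol $\Psi_{\mathrm{WE}}$ for the weight $w=\partial_\tau\Gamma$. By (9) and (20) this is right at $p=0$, but not in general. For constant $c_0$ and a horizontal reflector ($\xi=0$),

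$$J=2\sqrt{c_0^{-2}-|p|^2},\qquad \frac{\partial_\tau\Gamma}{J}=\frac1{1-c_0^2|p|^2}.$$

The difference comes from a term $p\tau$ that appears in the $h$-gradient of the phase in [8] and is omitted at the next step there. The distinction between the Jacobians at fixed $k$ and at fixed $p$ is known in the geophysical literature, see [6], and we claim no priority for it. Like $\partial_\tau\Gamma$, the symbol $J$ depends only on the medium at depth $z$, so the corrected weight requires no ray tracing.
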